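# Exact Sum Rules for Quench Spectroscopy of Disordered Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short chains suggest that the dynamics following a global quench can tell the Mott insulator, the Bose glass and the superfluid apart. Here we establish such a diagnosis rigorously, in every dimension, and show that it measures the quantities which define these phases. We study quenches of a standing-wave potential in the disordered Bose-Hubbard model, with any finite occupation cutoff and arbitrary hopping, interaction and disorder. When the potential is switched on, the quench spectral function has a long-wavelength limit. This limit is a positive distribution of bounded velocities whose total weight is exactly the Drude weight. A ballistic signal is therefore present in every superfluid and absent in every insulator. When the potential is released, an insulator away from phase coexistence displays a zero-frequency peak whose weight is exactly the compressibility. The proofs assume no gap, no quasiparticles and no decay of correlations.

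---

Repulsive bosons in a random potential form a Mott insulator (MI), a superfluid (SF), or a compressible insulator known as the Bose glass (BG) [1,2]. The last of these is the hardest to recognize, since it is gapless like the SF and insulating like the MI. Its excitations offer a natural way to identify it, for instance by Bragg scattering [3].

Quench spectroscopy reads the excitations from the evolution that follows a sudden change of the Hamiltonian [4]. It has been implemented on several quantum simulators [5,6], and quenches across the BG transition are now accessible in experiments [7]. Villa, Thomson and Sanchez-Palencia extended the method to disordered bosons [8,9]. Simulating a hopping quench in a chain of 47 sites, they found that a zero-frequency signal separates the MI from the other two phases, and that a soundlike branch singles out the SF. These criteria are numerical and rely on fits and thresholds. In a disordered condensate, the link between sound and superfluidity has been studied within hydrodynamic and mean-field theory [10]. Rigorous results on the ballistic scale cover clean, weakly interacting fermion chains [11]. They also cover states with rapidly decaying correlations, such as thermal states of spin chains, with the limit taken in a generalized (Banach) sense [12]. They do not apply to a gapless, strongly interacting, disordered ground state.

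Here we show that, for a standing-wave quench, the sound mode and the zero-frequency peak obey exact sum rules in the thermodynamic limit of any dimension. We first prove that the long-wavelength spectrum exists and carries the full Drude weight. We then prove a speed limit on the decay of a released density wave. Together these results identify the three phases and measure their transport and thermodynamic coefficients. Complete proofs are given in the Supplemental Material.

*Model* - On a periodic cubic lattice of side $L$ in $d\ge1$ dimensions, we consider

$$
H=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+\mathrm{h.c.})+\sum_x\Big[\frac U2 n_x(n_x-1)+(\Delta_x-\mu)n_x\Big].\tag{1}
$$

Here $J>0$, and the $\Delta_x$ are independent and uniform in $[-\Delta/2,\Delta/2]$. Occupations are restricted to $n_x\le N_{\rm b}$, where $N_{\rm b}$ is any fixed positive integer. The simulations of Ref. [8] use $N_{\rm b}=5$. Brackets denote a quantum expectation value followed by the disorder average. The limit $L\to\infty$ is always taken first, along any sequence of sizes for which local ground-state expectation values converge. Such sequences exist by compactness.

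Two numbers define the phases. The first is the compressibility $\kappa=\mathrm dn/\mathrm d\mu$, which exists and is finite for almost every $\mu$ because the density $n$ is monotone. The second is the Drude weight. On the bond from $x$ to $x+e_1$, write $h_x=-J(a^\dagger_{x+e_1}a_x+\mathrm{h.c.})$ for the hopping term and $j_x=iJ(a^\dagger_{x+e_1}a_x-\mathrm{h.c.})$ for the current. With $K=-\langle h_0\rangle$, the ground-state Kubo kernel is

$$
\Sigma(k,t)=K-i\int_0^t\!\mathrm ds\sum_x e^{-ikx_1}\langle[j_x(s),j_0]\rangle=\int\sigma_k(\mathrm d\omega)\cos\omega t ,\tag{2}
$$

where $\sigma_k$ is an even positive measure of mass $K$. The Drude weight is $D=\sigma_0(\{0\})$, and an insulator has $D=0$ [13]. The superfluid stiffness $\rho_{\rm s}$, defined by twisting the boundary conditions, satisfies $\rho_{\rm s}\le D$. Hence every state with $\rho_{\rm s}>0$ has $D>0$. We call a state SF if $D>0$, BG if $D=0$ and $\kappa>0$, and MI if $D=\kappa=0$.

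*Out-of-equilibrium dynamics* - We couple the bosons to a standing wave and record the density contrast,

$$
\Phi=\sum_x\cos(kx_1)\,n_x,\qquad C(t)=\frac{2}{L^d}\langle\Phi(t)\rangle .\tag{3}
$$

Similar probes have been used for Fermi-Hubbard transport [14] and proposed for disordered condensates [10]. We consider two quenches.

- In the *switch-on*, the ground state of $H$ evolves under $H-\varepsilon\Phi$.
- In the *release*, the ground state of $H-\varepsilon\Phi$ evolves under $H$.

Sound appears at times of order $1/k$, so we define $R_{\rm on}(\tau)$ and $R_{\rm off}(\tau)$ as $C(\tau/k)/\varepsilon$ in the two cases.

To first order in $\varepsilon$, and with $q=2\sin(k/2)$, the switch-on gives

$$
C(t)=\varepsilon q^2\int\sigma_k(\mathrm d\omega)\,\frac{1-\cos\omega t}{\omega^2}.\tag{4}
$$

Thus $\sigma_k$ is the quench spectral function (QSF) of $\ddot C/(\varepsilon q^2)$. Its weights are all positive, which is not guaranteed for the one-body correlator used in Ref. [8]. This positivity is what makes an exact analysis possible.

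*Exact results* - Let $v=44\,dJN_{\rm b}$. This is a Lieb-Robinson velocity for the model, independent of $U$, $\Delta$ and $\mu$.

**Theorem 1 (sound sum rule).** *For all values of the parameters, there is an even positive measure $\sigma$ supported in $[-v,v]$ such that*

$$
\lim_{k\to0^+}\int\sigma_k(\mathrm d\omega)\,\psi(\omega/k)=\int\sigma(\mathrm du)\,\psi(u),\qquad\int\sigma(\mathrm du)=D,\tag{5}
$$

*for every continuous $\psi$ vanishing at infinity. If $k\to0$ with $\varepsilon/k^{2d+2}\to0$, the full nonlinear signal satisfies, for every $\tau\ge0$,*

$$
R_{\rm on}(\tau)\to\int\sigma(\mathrm du)\,\frac{1-\cos u\tau}{u^2}.\tag{6}
$$

The Drude weight is defined by sending $k\to0$ before $\omega\to0$, whereas sound lives at fixed $\omega/k$. Without decay of correlations, it is not evident that the two are related, or that the second limit exists. The proof combines positivity with the light cone to show that the response is a Herglotz function of both frequency and momentum, up to a bounded term. Such a function has a scaling limit along every complex ray.

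The use of rays goes back to Leontovich [15], and positivity at complex momentum has been derived for media with a strict light cone [16]. The limiting step is a version of the two-variable Julia-Carathéodory theorem of Agler, McCarthy and Young [17]. We prove the lattice version directly.

For the release we must allow for phase coexistence. We use a Drude weight $\bar D\ge D$ that is maximized over all translation-invariant ground states, defined in Eq. (S10). It equals $D$ whenever these states agree on number-conserving observables, that is, away from coexistence.

**Theorem 2 (speed limit).** *Let $\kappa$ exist and be finite at $\mu$. If $\varepsilon\to0$ with $k/\varepsilon^3\to0$, then for every $\tau\ge0$*

$$
\limsup\,|R_{\rm off}(\tau)-\kappa|\le\tau\sqrt{\kappa\bar D}.\tag{7}
$$

In this regime the energy injected per wavelength diverges, so linear response cannot be assumed. The proof uses an energy argument of the kind behind Bloch's theorem on persistent currents [18]. If the wave decayed faster than Eq. (7) allows, a further short quench could bring the system below its ground-state energy. The constant is that of an ideal sound wave: the signal $\kappa\cos(c_{\rm s}\tau)$ with $c_{\rm s}^2=D/\kappa$ has maximal slope $\sqrt{\kappa D}$.

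*Characterizing disordered phases using the QSF* - The integrand of Eq. (6) decreases with $|u|$ as long as $|u|\tau\le2\pi$. The limiting signal therefore obeys

$$
D\,\frac{1-\cos v\tau}{v^2}\le R_{\rm on}(\tau)\le\frac{D\tau^2}{2},\qquad0\le\tau\le\frac{2\pi}{v}.\tag{8}
$$

A ballistic signal exists if and only if $D>0$, and its initial curvature is $D$. If instead $\bar D=0$, Theorem 2 gives $R_{\rm off}(\tau)\to\kappa$ for all $\tau$. The spectrum of the release is then a single zero-frequency peak of weight $\kappa$. For almost every $\mu$, and away from coexistence, we obtain the following classification.

| Phase | Switch-on signal $R_{\rm on}$ | Release signal $R_{\rm off}$ |
|---|---|---|
| MI | $0$ | $0$ |
| BG | $0$ | frozen at $\kappa>0$ |
| SF | $D\tau^2/2+O(\tau^4)$, with $D>0$ | starts at $\kappa$ |

The sum rule also constrains the speed of sound. Let $\chi_0=\liminf_{k\to0}q^2\int\sigma_k(\mathrm d\omega)/\omega^2$ be the long-wavelength static susceptibility. Applying Eq. (5) to $\psi(u)=\min(M,u^{-2})$ and letting $M\to\infty$ gives

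$$
\frac{D}{v^2}\le\int\frac{\sigma(\mathrm du)}{u^2}\le\chi_0 .\tag{9}
$$

An SF therefore always has $\chi_0>0$. When $\chi_0$ is finite, $\sigma$ has no atom at $u=0$. By Chebyshev's inequality, at least half of the Drude weight then propagates at speeds between $\sqrt{D/2\chi_0}$ and $v$.

*Quench spectroscopy at finite wavelength* - A single wave number already gives rigorous information. From the linear signal (4), form

$$
D(y,k)=\frac{y^3}{\varepsilon q^2}\int_0^\infty\!\mathrm dt\,e^{-yt}C(t)=\int\sigma_k(\mathrm d\omega)\,\frac{y^2}{\omega^2+y^2}.
$$

There is a constant $B$, depending only on $d$, $J$ and $N_{\rm b}$, such that for all $0<k<\pi$ and $0<y<v/4$,

$$
\rho_{\rm s}\le D\le e^{\pi vk/y}\,\big[D(y,k)+By\big].\tag{10}
$$

The right-hand side tends to $D$ when $y\to0$ and $k/y\to0$. Quench data thus give upper bounds on the stiffness that converge to the Drude weight.

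*Discussion/Conclusion* - We have shown that two global quenches, read out through the density alone, determine the Drude weight and the compressibility of disordered lattice bosons. This replaces the numerical criteria of Refs. [8,9] by exact statements that hold at any coupling. It includes two and three dimensions, where the dynamics is very hard to simulate.

The results have several limits. They require a finite occupation cutoff. They concern the standing-wave quench and do not analyze the uniform hopping quench of Ref. [8]. The amplitude conditions in the two theorems are sufficient, and we do not expect them to be optimal. We have not proved that $D=\rho_{\rm s}$, that $\chi_0=\kappa$, or that $\sigma$ consists of a single pair of sharp lines, all of which are expected in an ordinary SF. Since $\sigma$ is now known to exist, the last of these becomes a precise question that a quench experiment can address.

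## References

[1] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[3] G. Roux, A. Minguzzi, and T. Roscilde, arXiv:1302.2404.

[4] L. Villa, J. Despres, and L. Sanchez-Palencia, arXiv:1910.02839.

[5] C. Chen *et al.*, Science **389**, 483 (2025).

[6] D. A. Millar *et al.*, arXiv:2607.02673.

[7] B. Song, S. Bhave, E. Gottlob, L. Reeve, and U. Schneider, arXiv:2609.05589.

[8] L. Villa, S. J. Thomson, and L. Sanchez-Palencia, arXiv:2105.05774.

[9] L. Villa, S. J. Thomson, and L. Sanchez-Palencia, arXiv:2105.06396.

[10] K. T. Geier, J. Maki, A. Biella, F. Dalfovo, S. Giorgini, and S. Stringari, arXiv:2407.17558.

[11] M. Porta, G. Scola, and H. P. Singh, arXiv:2509.08665.

[12] B. Doyon, arXiv:2011.00611; see also D. Ampelogiannis, arXiv:2601.08601.

[13] W. Kohn, Phys. Rev. **133**, A171 (1964); D. J. Scalapino, S. R. White, and S. Zhang, Phys. Rev. B **47**, 7995 (1993).

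[14] P. T. Brown *et al.*, Science **363**, 379 (2019).

[15] M. A. Leontovich, Sov. Phys. JETP **13**, 634 (1961).

[16] P. Creminelli, A. Longo, B. Salehian, and A. Zahed, arXiv:2512.10843. For analyticity from Lieb-Robinson cones, see L. V. Delacrétaz, arXiv:2606.02391.

[17] J. Agler, J. E. McCarthy, and N. J. Young, arXiv:1002.3727.

[18] D. Bohm, Phys. Rev. **75**, 502 (1949).

[19] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

---

## Supplemental Material

Below, $c$ denotes constants that depend only on $d$, $J$ and $N_{\rm b}$. Constants in $O_T(\cdot)$ may also depend on a time $T$. An overline denotes the disorder average. On the torus, $k\in(0,\pi)$ is a multiple of $2\pi/L$ that converges as $L\to\infty$.

### Computing the quench spectral function

At fixed particle number, $H$ is a real irreducible matrix with nonpositive off-diagonal entries, so its lowest state is unique. We choose the particle number of lowest energy, and the smallest one in case of a tie. The disorder-averaged ground state is then translation invariant.

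We use the Lieb-Robinson bound [19]. For operators $A$ and $A'$ on two bonds at distance $r$,

$$
\|[A(t),A'(s)]\|\le2\|A\|\|A'\|\min\{1,e^{v|t-s|-r}\}.\tag{S1}
$$

This holds uniformly in $L$, for arbitrary on-site terms, and with arbitrary time-dependent phases on the hopping. To see the value of $v$, note that each bond term has norm at most $2JN_{\rm b}$ and meets fewer than $4d$ bonds. The standard iteration then gives the factor $\sum_{l\ge r}(16dJN_{\rm b}|t-s|)^l/l!\le e^{v|t-s|-r}$. By Eq. (S1), $\Sigma(k,t)$ converges as $L\to\infty$, locally uniformly in $k$ and $t$.

Define $n_k=L^{-d/2}\sum_xe^{-ikx_1}n_x$ and $j_k=L^{-d/2}\sum_xe^{-ik(x_1+1/2)}j_x$. The continuity equation reads $[H,n_k]=-qj_k$. With excitation energies $\omega_l>0$, let

$$
S(k,\omega)=\overline{\sum_{l\ne0}|\langle l|n_k|0\rangle|^2\,\delta(\omega-\omega_l)},\qquad\sigma_k(\mathrm d\omega)=\frac{|\omega|\,S(k,|\omega|)}{q^2}\,\mathrm d\omega .
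$$

Since the eigenvectors can be chosen real, $S$ is even in $k$. The two expressions in Eq. (2) agree at $t=0$, because

$$
2\int\omega S\,\mathrm d\omega=\langle[n_k^\dagger,[H,n_k]]\rangle=q^2K .
$$

Both have the time derivative $-2\overline{\sum_l|\langle l|j_k|0\rangle|^2\sin\omega_lt}$, so they agree at all times. Positive definiteness in $t$ survives limits. Bochner's theorem therefore gives Eq. (2) in the infinite system for every real $k$, including $k=0$. First-order perturbation theory gives $C(t)=2\varepsilon\int S(k,\omega)(1-\cos\omega t)\,\mathrm d\omega/\omega$, which is Eq. (4).

Now apply a uniform phase to the $e_1$ bonds. The second derivative of the energy per site is the stiffness

$$
\rho_{\rm s}(L)=K-2\overline{\sum_{l\ne0}\frac{|\langle l|j_{k=0}|0\rangle|^2}{\omega_l}}.
$$

It is nonnegative, since phases cannot lower the lowest eigenvalue of a matrix with nonpositive off-diagonal entries. On the torus,

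$$
\Sigma(0,t)=\rho_{\rm s}(L)+2\overline{\sum_{l\ne0}|\langle l|j_{k=0}|0\rangle|^2\,\frac{\cos\omega_lt}{\omega_l}} .
$$

It follows that

$$
D_T=\frac2{T^2}\int_0^T(T-s)\,\Sigma(0,s)\,\mathrm ds=\int\sigma_0(\mathrm d\omega)\,\frac{2(1-\cos\omega T)}{\omega^2T^2}\tag{S2}
$$

is at least $\rho_{\rm s}(L)$ on the torus. In the infinite system, $D_T\ge D$ and $D_T\to D$ as $T\to\infty$. Hence $\rho_{\rm s}=\limsup_L\rho_{\rm s}(L)\le D$.

### Controlling the nonlinear response

Define the operator

$$
\mathcal D_{T,x}=\frac2{T^2}\int_0^T\!\mathrm dt\,\Big\{-t\,h_x(t)-i\int_0^t\!\mathrm ds\,s\sum_{x'}[j_x(t),j_{x'}(s)]\Big\}.
$$

By Eq. (S1), it is approximated in norm by local operators, uniformly in $L$ and in the disorder. Its ground-state expectation value is $D_T$.

**Lemma.** *Let any state, possibly dependent on the disorder, evolve under $H-f\Phi$, and let $C_f(T)$ be its contrast. Then*

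$$
|\partial_f^2C_f(T)|\le c\,(kT)^3(1+T)^{2d+2},\tag{S3}
$$

$$
\partial_fC_f(T)\big|_{f=0}=\frac{q^2T^2}{2}\sum_xw_x\langle\mathcal D_{T,x}\rangle+O_T(k^3),\tag{S4}
$$

*where the weights $w_x=2L^{-d}\sin^2[k(x_1+\tfrac12)]$ sum to one.*

*Proof.* Put $g_x=\cos k(x_1+1)-\cos kx_1=-q\sin k(x_1+\frac12)$, so that $|g_x|\le k$. The transformation $e^{-if\Phi t}$ removes the potential and replaces $h_x$ by

$$
h_x(\theta_x)=-J(e^{-i\theta_x}a^\dagger_{x+e_1}a_x+\mathrm{h.c.}),\qquad\theta_x=ftg_x .
$$

The current becomes $j_x(\theta_x)=h_x'(\theta_x)$, and $j_x'=-h_x$. The continuity equation gives

$$
C_f(T)-C_f(0)=\frac2{L^d}\sum_xg_x\int_0^T\!\mathrm dt\,\langle j_x(\theta_x)\rangle_t .
$$

Differentiate $\langle j_x(\theta_x)\rangle_t$ twice in $f$ using Duhamel's formula. Each derivative brings a factor of at most $kT$. It either acts on an explicit phase or creates a commutator with a bond operator, summed over bonds and integrated over time.

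By Eq. (S1), the sum of single commutators is at most $c(1+T)^d$. For a double commutator, let $r$ be the largest distance between its three bonds. One of the bonds is at distance at least $r/2-1$ from both others. The Jacobi identity places that bond in an inner commutator, so the norm is at most $c\min\{1,e^{vT-r/2}\}$. The sum over two bonds is then at most $c(1+T)^{2d}$. Including the time integrals,

$$
|\partial_f^2\langle j_x(\theta_x)\rangle_t|\le c(kT)^2(1+T)^{2d+2},
$$

which gives Eq. (S3).

The first derivative at $f=0$ is

$$
-tg_x\langle h_x(t)\rangle-i\int_0^t\!\mathrm ds\,s\sum_{x'}g_{x'}\langle[j_x(t),j_{x'}(s)]\rangle .
$$

Since $|g_{x'}-g_x|\le k^2|x-x'|$, replacing $g_{x'}$ by $g_x$ changes $\partial_fC_f$ by $O_T(k^3)$. This gives Eq. (S4). ∎

### Extracting the sound spectrum

We prove Theorem 1. In the infinite system, define

$$
G(z,k)=i\int_0^\infty\!\mathrm dt\,e^{izt}\,\Sigma(k,t).
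$$

For real $k$ and $\operatorname{Im}z>0$, we have $G=\int\sigma_k(\mathrm d\omega)/(\omega-z)$, so $\operatorname{Im}G\ge0$.

*Step 1: analyticity.* For complex $k$ with $|\operatorname{Im}k|\le1/2$, inserting Eq. (S1) in the sum in Eq. (2) gives

$$
|\Sigma(k,t)|\le c(1+t)^{d+1}e^{v|\operatorname{Im}k|t}.
$$

Thus $G$ is jointly holomorphic for $|\operatorname{Im}k|<1/2$ and $\gamma=\operatorname{Im}z-v|\operatorname{Im}k|>0$. In this domain,

$$
|G(z,k)|\le c\,(\gamma^{-1}+\gamma^{-d-2}).\tag{S5}
$$

*Step 2: positivity at complex momentum.* Fix $v'>v$ and set $y_0=v/4$. For real $z_0,k_0,b$ with $|b|<1/v'$, and for $\eta>0$, consider

$$
F(\zeta)=G(z_0+i\eta+\zeta,\;k_0+b\zeta),\qquad0\le\operatorname{Im}\zeta\le y_0 .
$$

Here $\gamma\ge\eta$, so $F$ is bounded and holomorphic on the strip. On the lower edge the momentum is real, and $\operatorname{Im}F\ge0$. On the upper edge $\gamma\ge y_0(1-v/v')$. There Eq. (S5) gives $|F|\le B$, with $B$ independent of $z_0,k_0,b,\eta$.

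The maximum principle for bounded harmonic functions on a strip gives $\operatorname{Im}F\ge-B$. Letting $\eta\to0$, we obtain

$$
\operatorname{Im}[G(z,k)+iB]\ge0\qquad\text{for }\;v'|\operatorname{Im}k|<\operatorname{Im}z<y_0 .\tag{S6}
$$

*Step 3: limits along rays.* For real $|b|<1/v'$, the function $G(\zeta,b\zeta)+iB$ has nonnegative imaginary part on $0<\operatorname{Im}\zeta<y_0$. The variable $W=e^{\pi\zeta/y_0}-1$ maps this strip onto the upper half-plane, where the function is a Herglotz function. For any Herglotz function, the product with $-W$ converges as $W\to0$ nontangentially, and the limit is the mass at $0$ of its representing measure. Hence

$$
m(b)=\lim_{y\to0^+}(-iy)\,G(iy,iby)\tag{S7}
$$

exists and is real. At $b=0$, dominated convergence gives $m(0)=\sigma_0(\{0\})=D$.

*Step 4: the scaling limit.* Let $G_s(z,k)=s[G(sz,sk)+iB]$. By Eq. (S6), these functions have nonnegative imaginary part on convex domains that exhaust the tube $\operatorname{Im}z>v'|\operatorname{Im}k|$ as $s\to0^+$. They are bounded at one point, since $|G_s(i,0)|\le K+sB$. By Montel's theorem they form a normal family.

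Equation (S7) gives $G_s(iy,iby)\to-m(b)/(iy)$ for $y>0$ and $|b|<1/v'$. These points fill an open subset of $(i\mathbb R)^2$, and a holomorphic function on the tube is determined by its values there. All limit points therefore coincide. Since $v'>v$ was arbitrary,

$$
sG(sz,sk)\to G_\infty(z,k)\qquad\text{locally uniformly on }\;\operatorname{Im}z>v|\operatorname{Im}k| .
$$

*Step 5: support and mass.* The formula $m(b)=-iG_\infty(i,ib)$ extends $m$ holomorphically to $|\operatorname{Re}b|<1/v$. Consider the set of $(z,b)$ with $|\operatorname{Re}b|<1/v$ and $\operatorname{Im}z>v|\operatorname{Im}(bz)|$. It is connected, because each section at fixed $b$ is convex and contains $z=i$. The identity

$$
zG_\infty(z,bz)=-m(b)
$$

holds for imaginary $z$ and real $b$, and therefore on the whole set. Taking $b=1/z$ yields

$$
G_\infty(z,1)=-\frac{m(1/z)}{z}\qquad\text{for }\operatorname{Im}z>0,\ |z|>v .\tag{S8}
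$$

The left-hand side is a Herglotz function of $z$. By Eq. (S8), it behaves as $-D/z$ at infinity, and it is analytic and real on the real axis outside $[-v,v]$. By Stieltjes inversion,

$$
G_\infty(z,1)=\int\frac{\sigma(\mathrm du)}{u-z},
$$

where $\sigma$ is positive, has mass $D$, and is supported in $[-v,v]$.

*Step 6: the signal.* For real $k\to0^+$, Step 4 gives

$$
\int\frac{\sigma_k(\mathrm d\omega)}{\omega/k-z}=kG(kz,k)\to\int\frac{\sigma(\mathrm du)}{u-z}.
$$

For measures of bounded mass, convergence of Stieltjes transforms implies vague convergence. This is Eq. (5), and $\sigma$ is even because each $\sigma_k$ is.

Choose $\psi(u)=(1-\cos u\tau)/u^2$ and use $q/k\to1$. The linear term (4) then converges to the right-hand side of Eq. (6). By Eq. (S3), the remainder in $R_{\rm on}$ is at most $c\,\varepsilon\tau^3(1+\tau/k)^{2d+2}$, uniformly in $L$. It vanishes under the stated condition. ∎

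*Proof of Eq. (10).* Take $v'=2v$. By Eq. (S6), $y\operatorname{Im}G(iy,k)+By$ is a nonnegative harmonic function of $k$ on the strip $|\operatorname{Im}k|<y/2v$. For real $k$ it equals $D(y,k)+By$. By Harnack's inequality, its values at $0$ and at real $k>0$ differ by a factor of at most $e^{\pi vk/y}$ in either direction. Since $D(y,0)\ge D$ and $D(y,0)\to D$ as $y\to0$, both the bound and its convergence follow. ∎

### Extracting the compressibility

Let $-p(\mu)$ be the limiting averaged ground-state energy per site, so that $n=p'$. Let $-P(\varepsilon)$ be the averaged ground-state energy per site of $H-\varepsilon\Phi$ on the torus.

Cut the torus into cubes of side $\ell$ and replace the cosine by a constant in each cube. Removing the bonds between cubes costs at most $c/\ell$ per site. The same estimate shows that the averaged energy per site of one cube is within $c/\ell$ of its infinite-volume value. Replacing the cosine costs at most $c\varepsilon k\ell$. With $\ell$ of order $(\varepsilon k)^{-1/2}$,

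$$
\limsup_{L\to\infty}\Big|P(\varepsilon)-\int_0^{2\pi}\!\frac{\mathrm d\theta}{2\pi}\,p(\mu+\varepsilon\cos\theta)\Big|\le c\sqrt{\varepsilon k}.
$$

The right-hand side is $o(\varepsilon^2)$ when $k/\varepsilon^3\to0$. Since $p(\mu+h)=p(\mu)+nh+\kappa h^2/2+o(h^2)$, we obtain, for each fixed $s>0$,

$$
P(s\varepsilon)-P(0)=\kappa s^2\varepsilon^2/4+o(\varepsilon^2).
$$

The variational principle gives $P(s\varepsilon)\ge P(\varepsilon)+(s-1)\varepsilon C(0)/2$, where $C(0)$ is the initial contrast of the release. Taking $s\to1$ from both sides shows that $C(0)/\varepsilon\to\kappa$.

Let $\mathcal E$ be the energy per site of the released state above the ground state of $H$. It is conserved after the release, and $\mathcal E=P(0)-P(\varepsilon)+\varepsilon C(0)/2$. Therefore

$$
R_{\rm off}(0)\to\kappa,\qquad\mathcal E=\frac{\kappa\varepsilon^2}{4}+o(\varepsilon^2).\tag{S9}
$$

### Bounding the decay of the released wave

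We regard a disorder-averaged state as a state on the algebra of quasi-local observables that depend continuously on the potentials $\Delta_x$. Translations shift both the observable and the potentials.

Consider the translation-invariant states in which the potentials have their given distribution. Restricting such a state to a large cube shows that its energy per site is at least $-p(\mu)$. Let $\mathcal G$ be the set of those that attain this value, and define

$$
\bar D_T=\sup_{\nu\in\mathcal G}\nu(\mathcal D_{T,0}),\qquad\bar D=\liminf_{T\to\infty}\bar D_T .\tag{S10}
$$

The limiting ground state of the main text belongs to $\mathcal G$, so $\bar D\ge D$ by Eq. (S2). If all members of $\mathcal G$ agree on number-conserving observables, then $\bar D_T=D_T$ and $\bar D=D$.

*Step 1: the released state is locally close to $\mathcal G$.* Let $\nu_t$ be the average, with weights $w_x$, of the translates of the released state at time $t$. We claim that, at fixed $T$ and in the limit of Theorem 2,

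$$
\nu_t(\mathcal D_{T,0})\le\bar D_T+o(1)\qquad\text{uniformly in }t.\tag{S11}
$$

If this fails, there is a sequence with $L\to\infty$, $k\to0$, $\mathcal E\to0$ and arbitrary times that violates the bound by a fixed amount. Let $\nu_t'$ be defined in the same way with the nonnegative weights $2L^{-d}-w_x$. By weak compactness, both states converge along a subsequence.

The limits have the given disorder distribution. They are translation invariant because $\sum_x|w_{x+e_1}-w_x|\le2k$. Each therefore has energy per site at least $-p(\mu)$. The mean of $\nu_t$ and $\nu_t'$ is the uniform average of translates, whose energy per site tends to $-p(\mu)$ because $\mathcal E\to0$. Both limits thus lie in $\mathcal G$. Since $\mathcal D_{T,0}$ is a norm limit of local observables, this contradicts the assumed violation.

*Step 2: a work inequality.* Let $\delta C=C(t+T)-C(t)$ be the change of contrast over a time $T$ during the release. As a thought experiment, let the state at time $t$ evolve for a time $T$ under $H-f\Phi$ instead.

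This evolution conserves $H-f\Phi$. It therefore changes $\langle H\rangle/L^d$ by $f/2$ times the change of contrast. The final energy cannot lie below the ground-state energy of $H$, so the Lemma gives

$$
0\le\mathcal E+\frac f2\,\delta C+\frac{f^2q^2T^2}{4}\,\nu_t(\mathcal D_{T,0})+O_T(f^2k^3)+O_T(|f|^3k^3).
$$

Fix $a>0$. Choose $|f|=a\varepsilon/(kT)$, with the sign of $f$ opposite to that of $\delta C$. Divide by $a\varepsilon^2/2$ and use Eqs. (S9) and (S11). Uniformly in $t$,

$$
\frac{|\delta C|}{\varepsilon kT}\le\frac{\kappa}{2a}+\frac{a\bar D_T}{2}+o(1).
$$

*Step 3: summation.* The interval $[0,\tau/k]$ contains at most $\tau/(kT)$ full steps of length $T$. The incomplete last step changes $C$ by at most $ckT=o(\varepsilon)$, because $|\dot C|\le ck$. With Eq. (S9),

$$
\limsup|R_{\rm off}(\tau)-\kappa|\le\tau\Big(\frac{\kappa}{2a}+\frac{a\bar D_T}{2}\Big).
$$

Let $T\to\infty$ along a sequence that realizes the lower limit in Eq. (S10), and take the infimum over $a$. This gives Eq. (7) and proves Theorem 2. ∎

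### Sound spectrum in the homogeneous system

The normalization can be checked on the clean hard-core chain, with $d=N_{\rm b}=1$, $\Delta=0$ and filling $0<n<1$. It maps onto free fermions with Fermi velocity $v_{\rm F}=2J\sin\pi n$. The total current is conserved, so $D=K=v_{\rm F}/\pi$. As $k\to0$, the particle-hole continuum collapses onto $\omega=v_{\rm F}k$, which gives

$$
\sigma=\frac D2\,(\delta_{v_{\rm F}}+\delta_{-v_{\rm F}}).
$$

The compressibility is $\kappa=1/(\pi v_{\rm F})=D/v_{\rm F}^2$. Equation (6) becomes $R_{\rm on}(\tau)=\kappa(1-\cos v_{\rm F}\tau)$, the expected oscillation about the new equilibrium profile.
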